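# Identification in short panels with feedback and a vector of individual effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chamberlain showed by example that sequential moment restrictions can fail to identify a panel data model with more than one individual effect. We determine when this happens, for any number of periods and any continuous conditional mean, given compact supports and a density bounded away from zero and infinity. A backward recursion of finite-dimensional spaces yields all moment conditions that are free of the effects. If it yields none, every nearby conditional mean is observationally equivalent to the true one. If it yields one, some direction is point identified. Under a constant rank condition, these moment conditions describe the identified set exactly near the true value. In autoregressive distributed lag models with an individual intercept, the first case occurs if and only if the first lag of the outcome or a current predetermined regressor has an individual coefficient. No common parameter is then locally identified, not even the coefficient of a strictly exogenous regressor, however long the panel is.

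JEL codes: C14, C23, C33

## 1 Introduction

Short panels are routinely analyzed under a sequential moment restriction. It specifies the mean of the outcome given the past and an unobserved individual effect, and leaves the feedback from outcomes to later regressors unrestricted. A scalar effect that enters additively or multiplicatively can be differenced out, see Holtz-Eakin et al. (1988), Arellano and Bond (1991), Chamberlain (1992) and Ahn and Schmidt (1995).

Much less is known for a vector of effects. In a paper that circulated from the early 1990s, Chamberlain (2022) gave a two-period model with a binary regressor in which neither the mean slope nor the time effect is identified. Arellano and Honoré (2001) and Lee (2026) give related examples for the mean autoregressive coefficient. These examples leave open which models with vector effects identify anything, and whether more periods help. Bonhomme (2025) surveys the problem, including the averages that remain identified in linear models.

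The closest general results are for likelihood models. Bonhomme et al. (2025) extend the functional differencing of Bonhomme (2012) to feedback. They characterize the valid moment functions by integral equations, and show that none exist in binary choice and random coefficient examples. They also point out that the moment conditions and the full model can have different identified sets. For binary choice, Chamberlain (2010) and Bonhomme et al. (2023) deduce non-identification from the absence of moment functions. Botosaru et al. (2026), Chesher et al. (2026) and Lee (2026) characterize or bound identified sets.

We give a necessary and sufficient condition for the conditional mean model, whose error distribution is unrestricted. The condition is that a certain backward recursion has a nonzero kernel. When it fails, no common parameter is locally identified in any parametrization. When the recursion has constant rank, its moment equalities are locally sharp, so the inequalities implied by the model add nothing near the true value. We then solve the recursion, for every panel length, in models with random slopes, heterogeneous persistence and interactive effects.

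Section 2 sets out the model and the recursion. Section 3 contains the identification results and Section 4 applies them to linear models. Section 5 concludes, and the Appendix contains the proofs. We write $z^t=(z_0,\ldots,z_t)$, $C(\mathcal A)$ for the continuous real functions on $\mathcal A$, and $\|\cdot\|$ for the (essential) supremum norm.

## 2 Sequential moment restrictions and robust moments

### 2.1 Model

For a randomly drawn individual we observe $Z_t\in\mathcal Z_t$, $t=0,\ldots,T$. The individual effect $\alpha\in\mathcal A$ is unobserved. The outcome $Y_t=y_t(Z_t)\in\mathbb R^q$ satisfies

$$E[Y_t\mid Z^{t-1},\alpha]=g_t(Z^{t-1},\alpha),\qquad t=1,\ldots,T. \tag{1}$$

Nothing else is restricted. Typically $Z_t=(Y_t,X_{t+1})$, so the regressor $X_{t+1}$ can respond to $Y_t$ and $\alpha$ in any way. Strictly exogenous regressors are included by placing their whole path in $Z_0$.

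We write $\mathcal Z^t=\mathcal Z_0\times\cdots\times\mathcal Z_t$ and $u_t=y_t-g_t$. All conditional means $g=(g_1,\ldots,g_T)$ are continuous, and $g^0$ is the true one. The law $P$ of $Z^T$ is *compatible* with $g$ if it is the marginal of some law of $(\alpha,Z^T)$ that satisfies (1).

**Assumption 1.**

**a.** *The spaces $\mathcal A,\mathcal Z_0,\ldots,\mathcal Z_T$ are compact metric. Each $y_t$ is continuous and its range lies in no affine hyperplane.*

**b.** *The true law of $(\alpha,Z^T)$ has a density $p^0$ with respect to a product $\nu=\nu_\alpha\otimes\nu_0\otimes\cdots\otimes\nu_T$ of probability measures with full support, and $0<\underline p\le p^0\le\overline p<\infty$.*

The variables can be discrete, continuous or mixed. Exponential tilting of $\nu_t$ produces such a law whenever each $g_t^0$ takes values in the interior of the convex hull of the range of $y_t$. Assumption 1b concerns the true law only and is not imposed on its competitors.

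### 2.2 A backward recursion

We say that a function $m$ *represents* $\varphi\in C(\mathcal A)$ at the history $z^t$ if

$$m(z_{t+1},\ldots,z_T)=\varphi(\alpha)+\sum_{r>t}h_r(z^{r-1},\alpha)'u_r \tag{2}$$

for all $\alpha$ and all continuations of $z^t$, with coefficients $h_r$ that are continuous in $\alpha$. Subject to integrability, $m$ is then an unbiased estimator of $\varphi(\alpha)$ under any feedback. A *robust moment* is a function that represents zero.

The function $m$ determines $\varphi$ and the coefficients. Indeed, by Assumption 1a, $h_T$ is the slope of $m$ in $y_T$, and we can subtract $h_T'u_T$ and repeat.

Let $\bar y_t=(1,y_t')'$ and $\bar g_t=(1,g_t')'$. Let $\mathcal E_T(z^T)$ be the space of constant functions on $\mathcal A$. For $t=T,\ldots,1$ and $z\in\mathcal Z^{t-1}$, define

$$
\begin{aligned}
\mathcal Q_t(z)&=\{F\in C(\mathcal A)^{1+q}:\ \bar y_t(s)'F\in\mathcal E_t(z,s)\text{ for all }s\in\mathcal Z_t\},\\
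\mathcal E_{t-1}(z)&=\{\bar g_t(z,\cdot)'F:\ F\in\mathcal Q_t(z)\},\\
\mathcal K_t(z)&=\{F\in\mathcal Q_t(z):\ \bar g_t(z,\cdot)'F=0\}.
\end{aligned}\tag{3}
$$

The function $F$ is determined by $\bar y_t(s)'F$ at $q+1$ suitable points $s$. All three spaces therefore have dimension at most $(q+1)^{T-t+1}$.

**Theorem 1 (Representation).** *Under Assumption 1a, $\varphi$ is represented at $z\in\mathcal Z^{t-1}$ with first coefficient $h_t=b$ if and only if $(\varphi-g_t'b,\,b)\in\mathcal Q_t(z)$. Hence $\mathcal E_{t-1}(z)$ is the set of functions represented at $z$. A nonzero robust moment exists at some history if and only if some $\mathcal K_t(z)$ is nonzero.*

**Proof.** See the Appendix.

The recursion also constructs the moments. Let $\sigma_r(z):\mathcal E_{r-1}(z)\to\mathcal Q_r(z)$ be a right inverse of $F\mapsto\bar g_r'F$. Starting from $F_t\in\mathcal Q_t(z)$, set

$$\varphi_r=\bar y_r(z_r)'F_r,\qquad F_{r+1}=\sigma_{r+1}(z^r)\varphi_r. \tag{4}$$

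Write $F_r=(a_r,h_r)$ and $\varphi_{t-1}=\bar g_t'F_t$. Then $\varphi_r-\varphi_{r-1}=h_r'u_r$, and $\varphi_T$ does not depend on $\alpha$. Thus $m=\varphi_T$ represents $\varphi_{t-1}$, and it is a robust moment when $F_t\in\mathcal K_t(z)$.

## 3 Identification

### 3.1 A dichotomy

We call the model *informative* if some space $\mathcal K_t(z)$, computed from $g^0$, is nonzero. This property depends on $g^0$ and the supports but not on $p^0$.

**Theorem 2.** *Let Assumption 1 hold.*

**a.** *If the model is not informative, there is an $\varepsilon>0$ such that $P$ is compatible with every $g$ for which $\|g-g^0\|<\varepsilon$.*

**b.** *If the model is informative, there is a continuous $h=(h_1,\ldots,h_T)$ such that $P$ is compatible with $g^0+\gamma h$ only for $\gamma=0$.*

**c.** *If the model is not informative and $g^0$ is known, then for $\varphi\in C(\mathcal A)$ the mean $E[\varphi(\alpha)]$ is point identified if and only if $\varphi\in\mathcal E_0(z_0)$ for every $z_0$.*

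**Proof.** See the Appendix.

Under part a, the identified set contains a full neighborhood of the true value in every continuous parametrization, finite-dimensional or not. Part b shows that the condition is exact. The history used in part b may have probability zero. Identification then comes from nearby histories, as with the near stayers of Graham and Powell (2012). Part c gives an explicit form, for every $T$, to the link between identified means and unbiased estimators in Lee (2026, Lemma 1).

The difficulty in part a is to match the whole observed law exactly while keeping the latent density nonnegative. We first solve the matching problem on finite grids, where it is linear algebra. We then average over random grids to obtain a bounded correction to the density.

### 3.2 Local sharpness

Let $g^\theta$ depend continuously, in the supremum norm, on $\theta\in\mathbb R^k$, with $g^{\theta_0}=g^0$.

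**Assumption 2.** *For a compact neighborhood $\Theta$ of $\theta_0$, the dimensions of $\mathcal Q_t(z)$ and $\mathcal E_{t-1}(z)$, computed from $g^\theta$, are locally constant on $\mathcal Z^{t-1}\times\Theta$ for every $t$.*

Let $\mathcal R(\theta)$ be the set of functions of $z^T$ alone that equal $\sum_t h_t(z^{t-1},\alpha)'(y_t-g_t^\theta)$ for some jointly continuous $h_t$.

**Theorem 3.** *Under Assumptions 1 and 2, for all $\theta$ in a neighborhood of $\theta_0$, $P$ is compatible with $g^\theta$ if and only if*

$$E_P[m(Z^T)]=0\quad\text{for all }m\in\mathcal R(\theta). \tag{5}$$

*It suffices to use the moments that (4) builds from continuous selections $F_t(z)\in\mathcal K_t(z)$, with the right inverses of minimum $L^2(\nu_\alpha)$ norm.*

**Proof.** See the Appendix.

Condition (5) thus consists of $\dim\mathcal K_t(z)$ conditional moment restrictions at each history $z$. The value $\theta_0$ is locally identified exactly when it is an isolated solution of them. No rank condition on their Jacobian is needed, so the result covers identification of second or higher order.

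## 4 Linear models

In this section $q=1$ and $\mathcal A\subset\mathbb R^d$ is a box with nonempty interior. We take $Z_t=(Y_t,X_{t+1})$ with support $\mathcal Y_t\times\mathcal X_{t+1}$, and $X_1$ also collects presample values and any strictly exogenous paths. The term $c_t=c_t(Z^{t-1})$ is any continuous function that does not involve $\alpha$. It can contain time effects, lagged outcomes and regressors with common coefficients.

### 4.1 Random slopes on predetermined regressors

Consider

$$g_t=c_t+w_t(X^t)'\alpha. \tag{6}$$

Define subspaces of $\mathbb R^d$ by $V_T=\{0\}$ and

$$V_t(x^t)=\bigcap_{x_{t+1}}\big[V_{t+1}(x^{t+1})+\mathbb R\,w_{t+1}(x^{t+1})\big].$$

**Theorem 4.** *Under Assumption 1a, model (6) is informative if and only if $w_t(x^t)\in V_t(x^t)$ for some $t\geq1$ and some $x^t$.*

**Proof.** See the Appendix.

The condition says that $w_t=\sum_{r>t}\lambda_r(x^r)w_r$ along every continuation of $x^t$, with weights that do not look ahead. With $e_r=Y_r-c_r$, the resulting moment is $e_t-\sum_{r>t}\lambda_re_r$. If no such generalized difference exists, no nonlinear transformation of the data helps either.

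For example, let $w_t=(1,X_t)'$, where $X_t$ takes at least two values. Two distinct lines through the origin meet only at zero, so every $V_t$ is zero. The failure in Chamberlain's two-period example therefore holds for every $T$ and for every parameter in $c_t$.

### 4.2 Heterogeneous persistence

Let $\alpha=(\eta,\rho)$ and

$$g_t=c_t+\eta+\rho\,(Y_{t-1}-d_t), \tag{7}$$

where $d_t$ is a continuous function of $Z^{t-1}$ that does not involve $Y_{t-1}$. The loadings now depend on the outcomes, so Theorem 4 does not apply.

**Theorem 5.** *Let Assumption 1 hold and let each $\mathcal Y_t$, $t\ge0$, have at least three points. Then model (7) is not informative for any $T$. Even when $g^0$ is known, no nonconstant continuous function of $(\eta,\rho)$ has a point identified mean.*

**Proof.** See the Appendix.

Lee (2026, Proposition 1) proves non-identification of $E[\rho]$ for $T=2$. Theorem 5 covers all panel lengths, all continuous averages and all common parameters.

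The model remains uninformative when more coefficients are individual specific, see the proof of Corollary 1. With $d_t=\theta'X_t$, this includes the pooled mean group specification of Pesaran et al. (1999). Its long-run coefficient $\theta$ is thus not locally identified by the conditional mean restriction at any fixed $T$, even when $X_t$ is strictly exogenous.

Theorems 4 and 5 together classify the autoregressive distributed lag model

$$Y_t=\eta+\tau_t+\sum_{j=1}^{p}\rho_jY_{t-j}+\sum_{j=0}^{p}\beta_j'X_{t-j}+u_t, \tag{8}$$

with common time effects $\tau_t$ and predetermined $X_t$.

**Corollary 1.** *Let Assumption 1 hold in (8), with $T\ge2$. Let all outcomes, including presample ones, range freely over one set with at least three points. Let all regressors range freely over one set on which no coordinate is constant. Let $\alpha$ consist of $\eta$ and any subset of the slopes. Then the model fails to be informative if and only if $\alpha$ includes $\rho_1$ or a coordinate of $\beta_0$.*

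**Proof.** See the Appendix.

The timing of the heterogeneous coefficients is therefore what matters. Their number and the length of the panel do not.

### 4.3 Interactive effects

Let $g_t^\theta=c_t^\theta+f_t'\alpha$, where the factors $f_t\in\mathbb R^d$ are part of $\theta$.

**Corollary 2.** *Let Assumption 1 hold, let $T\ge d$, and let any $d$ of the true factors be linearly independent. Then Assumption 2 holds and $\dim\mathcal K_t=\binom{T-t}{d}$. Near $\theta_0$, the identified set is thus given by exactly $\binom{T-t}{d}$ moment restrictions conditional on $Z^{t-1}$, for $t=1,\ldots,T-d$.*

**Proof.** See the Appendix.

Quasi-differencing in the manner of Holtz-Eakin et al. (1988) supplies one of these restrictions per date. The others are nonlinear in the residuals, like those of Ahn and Schmidt (1995).

## 5 Conclusions

A sequential conditional mean restriction with a vector of individual effects has local identifying content exactly when the recursion (3) has a nonzero kernel. Under constant rank, that kernel carries all the local information. Together with an individual intercept, a single individual coefficient on the last outcome or on a current predetermined regressor removes the kernel for every $T$. Inference in such models has to rely on bounds or on further assumptions.

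The results have three limits. They use compact supports, so they do not address identification at infinity. They do not measure the width of the identified set. For an informative model that violates Assumption 2, they give an identified direction but not the whole local identified set.

## Appendix. Proofs

**Proof of Theorem 1.** At a complete history $z^T$, the represented functions are the constants. Suppose that $\mathcal E_t(z,s)$ is the set of functions represented at $(z,s)$.

A function $m$ represents $\varphi$ at $z$ with first coefficient $b$ if and only if, for each $s$, $m(s,\cdot)$ represents $\varphi+b'(y_t(s)-g_t)$ at $(z,s)$. Such an $m$ exists if and only if $(\varphi-g_t'b,b)\in\mathcal Q_t(z)$. This completes the induction.

If all $\mathcal K_t$ vanish, a robust moment has first coefficient zero. It is then a robust moment at each next history, so all its coefficients vanish. Conversely, a nonzero $(a,b)\in\mathcal K_t(z)$ has $b\ne0$. Its moment is nonzero because a moment determines its coefficients. ∎

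For a bounded function $f(z^T)$, we call a bounded function $\delta(\alpha,z^T)$ a *lift of $f$ for $g$* if

$$\int\delta\,d\nu_\alpha=f\ \text{ a.e.},\qquad \int h(z^{t-1},\alpha)'u_t\,\delta\,d\nu=0$$

for all $t$ and all bounded measurable $h$.

**Lemma 1.** *For $g$ near $g^0$, there is a density $p^g$ that satisfies (1) and $\|p^g-p^0\|\le C\|g-g^0\|$. Let $f^g=\int(p^0-p^g)\,d\nu_\alpha$. For each $C'$ there is an $\varepsilon>0$ such that $P$ is compatible with $g$ whenever $\|g-g^0\|<\varepsilon$ and $f^g$ has a lift $\delta$ for $g$ with $\|\delta\|\le C'\|f^g\|$.*

**Proof of Lemma 1.** Under $p^0$, the density of $Z_t$ given $(Z^{t-1},\alpha)$ is at least $\underline p/\overline p$. The conditional variance $\Sigma_t$ of $Y_t$ is therefore at least $(\underline p/\overline p)\operatorname{var}_{\nu_t}(y_t)$, which is positive definite. Put

$$p^g=p^0\prod_{t=1}^T\big[1+(g_t-g_t^0)'\Sigma_t^{-1}(y_t-g_t^0)\big].$$

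Each factor is $1+O(\|g-g^0\|)$, has conditional mean one, and moves the conditional mean of $Y_t$ to $g_t$. This proves the first claim. For small $\varepsilon$, the function $p^g+\delta$ is nonnegative, has marginal $P$ and satisfies (1). ∎

**Lemma 2.** *Suppose that the model is not informative.*

**i.** *There are $\varepsilon,C'>0$ such that, if $\|g-g^0\|<\varepsilon$, every bounded $f$ has a lift for $g$ with $\|\delta\|\le C'\|f\|$.*

**ii.** *If $\varphi\in C(\mathcal A)$ and $\varphi\notin\mathcal E_0(\bar z_0)$ for some $\bar z_0$, then zero has a lift for $g^0$ with $\int\varphi\delta\,d\nu=1$.*

**Proof of Lemma 2.** A *grid* is a product $G=G_0\times\cdots\times G_T$ of finite sets $G_t\subset\mathcal Z_t$ such that $y_t(G_t)$ affinely spans $\mathbb R^q$ for $t\ge1$. Let $\mathcal Q_t^G$ and $\mathcal E_t^G$ result from (3) for $g^0$ when $s$ is restricted to $G_t$. These spaces contain the original ones and shrink as $G$ grows. The space $\mathcal Q_t^G(z)$ depends only on $G_t,\ldots,G_T$.

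*Step 1. For each $t$ and $z$, some grid has $\mathcal Q_t^G(z)=\mathcal Q_t(z)$.*

We use backward induction on $t$. The conditions at $q+1$ spanning points confine $F$ to a finite-dimensional space. Hence finitely many points $s_j$ suffice to define $\mathcal Q_t(z)$. Choose $G$ to contain them and, by induction, to satisfy $\mathcal E_t^G(z,s_j)=\mathcal E_t(z,s_j)$ for all $j$.

*Step 2. Every path $\bar z\in\mathcal Z^T$ lies in a grid with $\mathcal Q_t^G(z)=\mathcal Q_t(z)$ for all $t$ and all $z\in G_0\times\cdots\times G_{t-1}$.*

Start from a grid through $\bar z$ with $G_0=\{\bar z_0\}$. For $t=1,\ldots,T$ in turn, enlarge $G_t,\ldots,G_T$ so that the equality holds at the finitely many histories in $G_0\times\cdots\times G_{t-1}$. Later enlargements add no such histories and preserve the equality.

*Step 3. Linear algebra on the grid.*

For each $\alpha$, let $W(\alpha)\subset\mathbb R^G$ be the space of functions $\sum_th_t(z^{t-1})'u_t$. It is the range of a matrix that is continuous in $\alpha$. This matrix is injective because the coefficients are unique.

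If $m$ lies in every $W(\alpha)$, its coefficients are therefore continuous in $\alpha$, so $m$ is a robust moment of the grid model. All kernels of that model vanish by Step 2, and Theorem 1 gives $m=0$. Since $\mathbb R^G$ is finite-dimensional, there are $\alpha_1,\ldots,\alpha_J$ with $\bigcap_jW(\alpha_j)=\{0\}$.

Let $R_j$ be the orthogonal projection on $W(\alpha_j)^\perp$. Then $H=\sum_jR_j$ is invertible. Index the paths of the grid by labels $i=(i_0,\ldots,i_T)$, and let $e$ be the unit vector at the label of $\bar z$. The vectors $\pi_j=R_jH^{-1}e$ satisfy

$$\pi_j\perp W(\alpha_j),\qquad\sum_j\pi_j=e. \tag{A.1}$$

Now keep the labels fixed and move the points of the sets $G_t$, the $\alpha_j$ and $g$. All the matrices vary continuously. So (A.1) holds with uniformly bounded, continuous $\pi_j$ when each point stays in a small open neighborhood of its position and $\|g-g^0\|$ is small. Let $U$ be the product of the neighborhoods of the coordinates of $\bar z$.

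*Step 4. Averaging over grids.*

Let $f$ vanish outside $U$. Given $z\in U$, place the distinguished path at $z$. Draw all other points of the sets $G_t$, and the $\alpha_j$, independently from the normalized restrictions of $\nu_t$ and $\nu_\alpha$ to their neighborhoods. These neighborhoods have positive measure by full support. Let $z(i)$ be the path with label $i$, and define the signed measure

$$\Delta(B)=\int_Uf(z)\,E\Big[\sum_{j,i}\pi_j(i)\,1\{(\alpha_j,z(i))\in B\}\Big]\,d\nu(z).$$

By (A.1), $\Delta$ has marginal density $f$ and integrates every $h(z^{t-1},\alpha)'u_t$ to zero.

Each coordinate of $(\alpha_j,z(i))$ is either a coordinate of $z$ or a separate independent draw with bounded density. Hence $|\Delta|\le C\|f\|\nu$, with $C$ independent of $f$ and $g$. The density of $\Delta$ is the required lift.

Finitely many sets $U$ cover $\mathcal Z^T$. Splitting a general $f$ along a measurable partition subordinate to this cover proves part i.

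*Step 5. Part ii.*

Take the grid of Step 2 through a path that starts at $\bar z_0$. Then $\varphi\notin\mathcal E_0^G(\bar z_0)$. Let

$$\widetilde W(\alpha)=\{(m,\lambda)\in\mathbb R^G\times\mathbb R:\ m-\lambda\varphi(\alpha)\in W(\alpha)\}.$$

A pair that lies in all these spaces has $\lambda=0$ by Theorem 1, and then $m=0$. The orthogonal complement of $\widetilde W(\alpha)$ consists of the pairs $(\pi,-\varphi(\alpha)\sum_i\pi(i))$ with $\pi\perp W(\alpha)$.

Repeat Step 3 with $\widetilde W$ and $e=(0,-1)$. This gives $\pi_j\perp W(\alpha_j)$ with $\sum_j\pi_j=0$ and $\sum_{j,i}\varphi(\alpha_j)\pi_j(i)=1$. Averaging as in Step 4, now with all points drawn at random, gives the lift. ∎

**Lemma 3.** *Suppose that $\mathcal K_r(z)=\{0\}$ for all $r>t$ and all $z$. Then, for $r>t$, the right inverse $\sigma_r$ is unique and $(z,\varphi)\mapsto\sigma_r(z)\varphi$ is continuous.*

**Proof of Lemma 3.** We show by backward induction, for $r\ge t$, that

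$$\Gamma_r=\{(z,\varphi):\varphi\in\mathcal E_r(z),\ \|\varphi\|\le1\}$$

is compact. This is clear for $r=T$. Suppose that it holds for some $r>t$, and take $F_n\in\mathcal Q_r(z_n)$ with $\|F_n\|\le1$.

Along a subsequence, $z_n\to z$ and $\bar y_r(s)'F_n$ converges at $q+1$ spanning points $s$. Hence $F_n\to F$. Since $\Gamma_r$ is closed, $F\in\mathcal Q_r(z)$. So the pairs $(z,F)$ with $F\in\mathcal Q_r(z)$ and $\|F\|\le1$ form a compact set.

Because $\mathcal K_r$ vanishes everywhere, compactness gives $\|\bar g_r'F\|\ge c\|F\|$ on $\mathcal Q_r(z)$, with $c>0$ independent of $z$. It follows that $\Gamma_{r-1}$ is compact. Finally, if $(z_n,\varphi_n)\to(z,\varphi)$, the sequence $\sigma_r(z_n)\varphi_n$ is relatively compact and its only limit point is $\sigma_r(z)\varphi$. ∎

**Proof of Theorem 2.**

**a.** Combine Lemma 1 and Lemma 2i.

**b.** Let $t$ be the last date with a nonzero kernel, and take $0\ne F_t\in\mathcal K_t(z^*)$. By Lemma 3, (4) yields a continuous nonzero function $m(z_t,\ldots,z_T)$ and continuous coefficients $h_r$ such that

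$$m=\sum_{r\ge t}h_r(z_t,\ldots,z_{r-1},\alpha)'\big[y_r-g_r^0(z^*,z_t,\ldots,z_{r-1},\alpha)\big]. \tag{A.2}$$

Set $h_r=0$ for $r<t$, and let $S=\sum_r|h_r|^2$. The Cauchy–Schwarz inequality gives $m^2\le CS$.

Let $N$ be the event that $Z^{t-1}$ lies in a small ball around $z^*$. It has positive probability under $P$. Consider any law with marginal $P$ that satisfies (1) for $g^0+\gamma h$. By (A.2),

$$\big|E_P[m\mid N]-\gamma E[S\mid N]\big|\le\omega_N.$$

Here $\omega_N$ does not depend on the law and, by uniform continuity of $g^0$, tends to zero as the ball shrinks. Applied to the true law, the inequality gives $|E_P[m\mid N]|\le\omega_N$. Therefore

$$2\omega_N\ge|\gamma|\,E[S\mid N]\ge\frac{|\gamma|}{C}E_P[m^2\mid N]\ge\frac{|\gamma|\,\underline p}{C\,\overline p}\int m^2d\nu .$$

The last integral is positive, so $\gamma=0$.

**c.** Suppose that $\varphi\in\mathcal E_0(z_0)$ for all $z_0$. By Lemma 3, (4) started from $F_1=\sigma_1(z_0)\varphi$ gives a continuous $m(z^T)$ that satisfies (2) with continuous coefficients. Hence $E[\varphi(\alpha)]=E_P[m]$.

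Otherwise take $\delta$ from Lemma 2ii. For small $|\epsilon|$, the densities $p^0+\epsilon\delta$ satisfy (1) and have marginal $P$. They shift the mean of $\varphi$ by $\epsilon$. ∎

**Proof of Theorem 3.** Necessity of (5) follows from (1). Conversely, (5) implies $\int f^gm\,d\nu=0$ for $g=g^\theta$ and each moment $m$ in the statement. By Lemma 1, it suffices to lift every bounded $f$ with this property, with a bound that is uniform on $\Theta$. Below, inner products and projections refer to $L^2(\nu_\alpha)$, and we suppress $\theta$.

*Step 1. Continuity.*

Call a family of finite-dimensional spaces continuous if it locally has a basis that is continuous in the supremum norm. Suppose that $\mathcal E_t$ is continuous in the history and in $\theta$, as it is for $t=T$. Let $\Pi_{z,s}$ be the projection on $\mathcal E_t(z,s)$, and define

$$M_zF=\int\bar y_t(s)\,(I-\Pi_{z,s})\big[\bar y_t(s)'F\big]\,d\nu_t(s)=\Omega F-D_zF .$$

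Here $\Omega=\int\bar y_t\bar y_t'\,d\nu_t$ is positive definite. The operator $D_z$ is an integral operator whose kernel is continuous in all its arguments, including $(z,\theta)$. So $M_z$ is self-adjoint, Fredholm and norm continuous.

The form $\langle F,M_zF\rangle$ integrates the squared distance from $\bar y_t(s)'F$ to $\mathcal E_t(z,s)$, which is continuous in $s$. Hence $\ker M_z=\mathcal Q_t(z)$. Its dimension is locally constant. The spectral projection on it is therefore norm continuous, and by compactness the rest of the spectrum is uniformly bounded away from zero.

Since $F=\Omega^{-1}D_zF$ on the kernel, $\mathcal Q_t$ is continuous in the supremum norm. The map $F\mapsto\bar g_t'F$ has locally constant rank. Thus $\mathcal K_t$, $\mathcal E_{t-1}$ and the minimum norm inverse $\sigma_t$ are continuous, which completes the induction.

We also obtain a bound. For bounded $e\perp\mathcal Q_t(z)$, the minimum norm solution of $M_zF=e$ satisfies $F=\Omega^{-1}(e+D_zF)$. Therefore

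$$\|F\|\le C\|e\|,\quad\text{uniformly in }(z,\theta). \tag{A.3}$$

The same formula gives a solution that is jointly measurable in $(z,\alpha)$ when $e$ is.

*Step 2. Backward pass.*

Let $\lambda_T(z^T)$ be the constant function $f(z^T)$. Put

$$\Lambda_t(z)=\int\bar y_t(s)\lambda_t(z,s)\,d\nu_t(s),$$

and define $\lambda_{t-1}(z)\in\mathcal E_{t-1}(z)$ by $\langle\lambda_{t-1},\varphi\rangle=\langle\Lambda_t,\sigma_t\varphi\rangle$ for all $\varphi\in\mathcal E_{t-1}(z)$. By Step 1, all these functions are bounded by $C\|f\|$.

Let $F_t(z)\in\mathcal K_t(z)$ be a continuous selection, and let $m\in\mathcal R(\theta)$ result from (4). Integrating out $z_T,\ldots,z_t$ in turn gives

$$0=\int fm\,d\nu=\int\langle\lambda_T,\varphi_T\rangle\,d\nu=\int\langle\Lambda_T,F_T\rangle\,d\nu=\cdots=\int\langle\Lambda_t,F_t\rangle\,d\nu .$$

We may take $F_t$ to be a local basis vector times any continuous function with small support. Hence $\Lambda_t(z)\perp\mathcal K_t(z)$ for almost every $z$. For $F\in\mathcal Q_t(z)$ we have $F-\sigma_t(\bar g_t'F)\in\mathcal K_t(z)$. So, for almost every $z$,

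$$\langle\Lambda_t,F\rangle=\langle\lambda_{t-1},\bar g_t'F\rangle\quad\text{for all }F\in\mathcal Q_t(z). \tag{A.4}$$

*Step 3. Forward pass.*

We construct $\delta_t$ with $\delta_t-\lambda_t\perp\mathcal E_t$ at almost every history, starting from $\delta_0=\lambda_0$. Given $\delta_{t-1}$, let $e=\bar g_t\delta_{t-1}-\Lambda_t$. By (A.4), $e\perp\mathcal Q_t(z)$ for almost every $z$. Solve $M_zF=e$ and put

$$\delta_t(z,s)=\lambda_t(z,s)+(I-\Pi_{z,s})\big[\bar y_t(s)'F\big].$$

Then $\delta_t-\lambda_t\perp\mathcal E_t$, and $\|\delta_t\|\le C\|f\|$ by (A.3). Moreover,

$$\int\bar y_t\,\delta_t\,d\nu_t=\Lambda_t+M_zF=\bar g_t\,\delta_{t-1}.$$

The first coordinate of this equation says that $\delta_{t-1}$ is the marginal of $\delta_t$. The other coordinates say that $\int u_t\delta_t\,d\nu_t=0$. Since $\mathcal E_T$ consists of the constants, $\int\delta_T\,d\nu_\alpha=f$. So $\delta_T$ is the required lift. ∎

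**Proof of Theorem 4.** Identify $v\in\mathbb R^d$ with the linear form $v'\alpha$. For a subspace $V$, let $\mathbb R[V]$ be the polynomials in the forms of $V$. These are the polynomials that are invariant under translations by $V^\perp$, so $\bigcap_i\mathbb R[V_i]=\mathbb R[\bigcap_iV_i]$. Polynomials that agree on $\mathcal A$ agree everywhere.

Put $U_T=\{0\}$ and $U_t=V_{t+1}+\mathbb Rw_{t+1}$ for $t<T$. We claim that

$$\mathbb R+U_t\subset\mathcal E_t\subset\mathbb R[U_t].$$

This holds for $t=T$. Assume it at $t$, and let $(a,b)\in\mathcal Q_t(z)$. For each $x_{t+1}$, two values of $y_t$ show that $a,b\in\mathbb R[U_t]$. Hence $a,b\in\mathbb R[V_t]$ and $a+g_tb\in\mathbb R[U_{t-1}]$. Conversely, $\mathcal Q_t(z)$ contains every $(a,b)$ with $a\in\mathbb R+V_t$ and $b$ constant. This proves the claim at $t-1$.

If $w_t\in V_t$, then $(-g_t,1)\in\mathcal K_t(z)$. Otherwise choose $\xi\perp V_t$ with $w_t'\xi\ne0$. For $(a,b)\in\mathcal K_t(z)$, differentiating $a+g_tb=0$ along $\xi$ gives $(w_t'\xi)b=0$. So $a=b=0$. ∎

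**Proof of Theorem 5.** Write $v_t=y_t-d_{t+1}$. We show by backward induction that each nonconstant element of $\mathcal E_t(z^t)$ is a polynomial, of degree $k$ say, whose homogeneous part of degree $k$ is a multiple of

$$\rho^{k-1}(\eta+\rho v_t). \tag{A.5}$$

There is nothing to prove for $t=T$. Assume the claim at $t$, and let $(a,b)\in\mathcal Q_t(z)$ be nonzero.

Suppose first that $a$ and $b$ are constants, as they must be when $t=T$. If $b=0$, then $a+g_tb$ is a nonzero constant. If $b\ne0$, its leading part is $b(\eta+\rho v_{t-1})$.

Otherwise $t<T$. Fix $x_{t+1}$ and put $\tilde a=a+d_{t+1}b$. Then $\tilde a+vb\in\mathcal E_t$ for three distinct values $v$ of $v_t$. So $\tilde a$ and $b$ are polynomials, with largest degree $k\ge1$. At the three values, their parts of degree $k$ satisfy

$$\tilde a_k+vb_k=\ell(v)\,\rho^{k-1}(\eta+\rho v),$$

where $\ell(v)$ may be zero.

The coefficient of $\eta\rho^{k-1}$ shows that $\ell(v)$ is affine on these values. The coefficient of $\rho^k$ shows that $v\ell(v)$ is affine on them too. Hence $\ell$ is constant, and

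$$b_k=\ell\rho^k,\qquad \tilde a_k=\ell\eta\rho^{k-1},\qquad \ell\ne0.$$

Thus $a+g_tb$ has degree $k+1$ and leading part $\ell\rho^k(\eta+\rho v_{t-1})$. This completes the induction. It also shows that $a+g_tb\ne0$ in every case, so all kernels vanish.

The forms (A.5) are not proportional for different values of $v_0$. Hence only constants lie in $\mathcal E_0(z_0)$ for all $z_0$, and Theorem 2c gives the last claim. ∎

**Proof of Corollary 1.** Fix all but two coordinates of $\alpha$. A robust moment remains one on this slice, and the terms with fixed coordinates become part of $c_t$. By Theorem 1, a model is therefore not informative if one of its slices is not.

If $\alpha$ includes $\rho_1$, apply Theorem 5 to a slice in $(\eta,\rho_1)$. If it includes the $j$th coordinate of $\beta_0$, apply Theorem 4 with $w_t=(1,X_{tj})'$, for which every $V_t$ is zero.

In the remaining case, the loading $w_T$ of $\alpha$ is a function of $Z^{T-2}$. At a history with constant outcomes and constant regressors, $w_T=w_{T-1}$. There,

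$$(Y_T-c_T)-(Y_{T-1}-c_{T-1})=u_T-u_{T-1}$$

is a nonzero robust moment. ∎

**Proof of Corollary 2.** By backward induction, $\mathcal E_t$ does not depend on the history, $\mathcal Q_t=\mathcal E_t\times\mathcal E_t$, and $\mathcal E_{t-1}=\mathcal E_t+(f_t'\alpha)\mathcal E_t$. So $\mathcal E_t$ is spanned by the products $\prod_{r\in S}f_r'\alpha$ over $S\subset\{t+1,\ldots,T\}$.

For any finite list of linear forms, the span of the products over its sublists has dimension equal to the number of linearly independent sublists, see Berget (2010). For $\theta$ near $\theta_0$, this gives $\dim\mathcal E_t=\sum_{j=0}^d\binom{T-t}{j}$. Assumption 2 follows, and Pascal's rule gives

$$\dim\mathcal K_t=2\dim\mathcal E_t-\dim\mathcal E_{t-1}=\binom{T-t}{d}.$$

Theorem 3 completes the proof. ∎
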